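\documentclass[12pt]{article}

\usepackage{amssymb,amsthm,amsmath}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}

\title{A short proof of sharp tail estimates for sub-matrices
of log-concave random matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $A$ be an $n\times N$ matrix with independent isotropic log-concave
rows, and let $A_{k,m}$ be the largest operator norm of its $k\times m$
sub-matrices. We give a short proof of the tail estimate for $A_{k,m}$ due
to Adamczak, Lata{\l}a, Litvak, Pajor and Tomczak-Jaegermann, and of their
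estimates for coordinate projections and for the Restricted Isometry
constant. The proof uses only Paouris' inequality and basic properties of
log-concave measures. It also removes the logarithmic losses in the original
result: with probability at least $1-e^{-t}$ one has
$A_{k,m}\le C(\sqrt m\log(eN/m)+\sqrt k\log(en/k)+t)$.
\end{abstract}

\section{Introduction}
\label{intro}

Two well-known problems lead to the study of sub-matrices of a random matrix
with independent rows. One is to estimate a covariance matrix from a small
sample. The other is to verify the Restricted Isometry Property (RIP), which
guarantees that sparse vectors can be recovered from few linear measurements.

Throughout the paper $X_1,\ldots,X_n$ are independent isotropic log-concave
random vectors in $\R^N$, whose distributions may differ, and $A$ is the
$n\times N$ matrix having them as rows. Let $U_m(\R^N)$ be the set of unit
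vectors with at most $m$ non-zero coordinates. Both problems ask for a bound on
\[
 \delta_m\Big(\frac{A}{\sqrt n}\Big)
 =\sup_{y\in U_m(\R^N)}\Big|\frac1n\sum_{i=1}^n\la X_i,y\ra^2-1\Big|.
\]
For $m=N$ this is the error of the empirical covariance matrix, whose order
was found in \cite{jams,cras}. For general $m$ it is the Restricted Isometry
constant of Cand\`es and Tao \cite{CT}. A truncation argument going back to
Bourgain \cite{B} reduces the task to estimating
\[
 A_{k,m}=\max_{|J|=k}\ \sup_{y\in U_m(\R^N)}
 \Big(\sum_{i\in J}\la X_i,y\ra^2\Big)^{1/2},
\]
the largest operator norm of a $k\times m$ sub-matrix of $A$.

\vspace{2ex}

The main result of Adamczak, Lata{\l}a, Litvak, Pajor and
Tomczak-Jaegermann \cite[Theorems 1.2 and 5.1]{ALLPT} is that for $t\ge1$,
\begin{equation}
\label{old}
 \PP\big(A_{k,m}\ge Ct\lambda_{k,m}\big)
 \le\exp\big(-t\lambda_{k,m}/\sqrt{\log(3m)}\big),
\end{equation}
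where
\[
 \lambda_{k,m}=\sqrt{\log\log(3m)}\,\sqrt m\,
 \log\Big(\frac{e\max\{N,n\}}{m}\Big)+\sqrt k\,\log\Big(\frac{en}{k}\Big).
\]
Their proof has two long parts. The first treats a single row, through a
combinatorial estimate of high moments of the number of large coordinates.
The second passes to matrices. It combines two different chaining arguments,
one based on decoupling and one on recursively chosen nets, with the results
of \cite{jams}. Our aim is to replace both parts by one short argument.

For a single row the argument gives the following theorem, in which $P_I$ is
the coordinate projection onto $\R^I$ and
$\sigma_X(p)=\sup_{|v|=1}(\E|\la X,v\ra|^p)^{1/p}$.

\begin{theorem}
\label{thm:vector}
Let $X$ be an isotropic log-concave random vector in $\R^N$. For
$1\le m\le N$ and $p\ge2$,
\[
 \PP\Big(\max_{|I|=m}|P_IX|\ge
 C\Big(\sqrt m\log\Big(\frac{eN}{m}\Big)+\sigma_X(p)\Big)\Big)\le e^{-p},
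\]
where $C$ is an absolute constant.
\end{theorem}

Since $\sigma_X(p)\le Cp$, this contains Theorem~1.1 of \cite{ALLPT}, as well
as its refinement, Theorem~3.4 there. The statement is due to Lata{\l}a
\cite{La14}, who proved it by a more elaborate version of the moment
computation. It also follows from Zhang's recent comparison of weak and strong
moments for arbitrary norms \cite{Z} and, with $p$ in place of $\sigma_X(p)$,
from the solution of the Kannan--Lov\'asz--Simonovits conjecture (see
\cite{BKL}). Applied to the matrix $A$, these two results bound the tails of
$A_{k,m}$ in terms of $\E A_{k,m}$, which then still has to be estimated. We
use neither of them.

Our main theorem is the following form of (\ref{old}).

\begin{theorem}
\label{thm:main}
Let $n,N\ge1$, $1\le m\le N$ and $t\ge0$. With probability at least
$1-e^{-t}$, simultaneously for all $1\le k\le n$,
\begin{equation}
\label{new}
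 A_{k,m}\le C\Big(\sqrt m\log\Big(\frac{eN}{m}\Big)
 +\sqrt k\log\Big(\frac{en}{k}\Big)+t\Big),
\end{equation}
where $C$ is an absolute constant.
\end{theorem}

To recover (\ref{old}), replace $t$ by $t\lambda_{k,m}$. As
$\log\log3>1/16$, the right hand side of (\ref{new}) is then at most
$5Ct\lambda_{k,m}$ for $t\ge1$, and the exceptional probability is at most
$\exp(-t\lambda_{k,m})$. Replacing $t$ by $t\min_k\lambda_{k,m}$ gives the
part of \cite[Theorem~5.1]{ALLPT} which is uniform in $k$.

The order in (\ref{new}) is attained by matrices with independent exponential
entries. For unconditional matrices this estimate was proved in \cite{Chevet},
where the general case is mentioned as open. We are not aware of an earlier
proof in that case.

\vspace{2ex}

The proof rests on two observations. The first is a way to choose a convex
set on which to condition. Given a log-concave measure $\mu$ and an arbitrary
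Borel set $D$, take a convex set $K$ that nearly maximizes
$\mu(D\cap K)/\sqrt{\mu(K)}$. By maximality, $\mu$ conditioned on $D\cap K$
inherits the exponential tails of the log-concave measure obtained by
conditioning on $K$. This replaces the whole moment computation.

The second observation is that the norm $z\mapsto\max_{|I|=m}|P_Iz|$ has a
majorant $F$ which is better suited to chaining. Adding a log-concave vector
$Y$ with coordinates of size $s\le1$ increases $F$ by at most
$C(s^2\sqrt m+\sigma_Y(p))$, outside an event of probability $e^{-p}$. The
first term is quadratic in $s$. When a unit vector of coefficients is cut into
blocks, these terms therefore add up to at most $C\sqrt m$, whatever the
number of blocks, and a plain dyadic decomposition suffices for all $k$
and $m$.

Several ingredients come from earlier work. Conditioning on a convex set, and
controlling the coordinates of large conditional second moment by Paouris'
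inequality, is an idea of Lata{\l}a \cite{La11}. We use it as in
\cite[Proposition~7.1]{ALLPT} and \cite[Proposition~4]{La14}. The extremal
choice of $K$ is modelled on the passage to a spread subfamily in
combinatorics (see, e.g., \cite{ALWZ}). Sums of hyperbolic cosines, from which
$F$ is built, are classical potentials in balancing problems \cite{S}.
Grouping coefficients by size is used in \cite{B,jams,ALLPT}.

\vspace{2ex}

Combining Theorem~\ref{thm:main} with truncation, we obtain the RIP.

\begin{theorem}
\label{thm:rip}
There is an absolute constant $c>0$ such that if $0<\theta<1$,
$1\le m\le N$,
\[
 m\log^2(eN/m)\le c\theta n\quad\mbox{and}\quad m\log(eN/m)\le c\theta^2n,
\]
then $\delta_m(A/\sqrt n)\le\theta$ with probability at least
$1-\exp(-c\sqrt{\theta n})-\exp(-c\theta^2n)$.
\end{theorem}

This contains Theorems~1.4 and~6.4 of \cite{ALLPT} and removes the factor
$\log\log3m$ from their hypotheses.

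\vspace{2ex}

Section~\ref{prelim} lists the known facts that we use. In
Section~\ref{vectors} we define $F$, estimate its increments and deduce
Theorem~\ref{thm:vector}. Section~\ref{sums} specializes the increment bound
to sums of independent vectors. Theorems~\ref{thm:main} and~\ref{thm:rip} are
proved in Sections~\ref{submatrices} and~\ref{rip}. The conditioning argument,
which depends only on Section~\ref{prelim}, is given in Section~\ref{proofs}.

\section{Notation and preliminaries}
\label{prelim}

We write $|\cdot|$ both for the Euclidean norm and for cardinality. The
coordinates of $z\in\R^N$ are $z(1),\ldots,z(N)$, and those of a vector of
coefficients $x\in\R^n$ are $x_1,\ldots,x_n$. We put
\[
 \|z\|_{(m)}=\max_{|I|=m}|P_Iz|,\qquad \Gamma x=A^*x=\sum_{i=1}^nx_iX_i.
\]
A matrix and its transpose have the same norm, so
\begin{equation}
\label{dual}
 A_{k,m}=\sup_{x\in U_k(\R^n)}\|\Gamma x\|_{(m)}.
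\end{equation}
The letters $C$ and $c$ stand for positive absolute constants, which may
change from line to line. Numbered constants keep their values.

A random vector $Y$ is isotropic if it has mean zero and identity covariance.
It is log-concave if its law $\mu$ satisfies
$\mu(\lambda K+(1-\lambda)L)\ge\mu(K)^\lambda\mu(L)^{1-\lambda}$ for all
non-empty compact sets $K,L$ and $0<\lambda<1$. Log-concavity is preserved by
linear maps, by sums of independent vectors, and by conditioning on a closed
convex set of positive probability (see \cite{Bo,BGVV}).

For a real random variable $\xi$ let $\|\xi\|_p=(\E|\xi|^p)^{1/p}$ and
\[
 \|\xi\|_{\psi_1}=\inf\{a>0\colon \E e^{|\xi|/a}\le2\}.
\]
By Borell's lemma (\cite{Bo}; see also \cite[Theorem~2.4.6]{BGVV}) there is an
absolute constant $C_0\ge1$ such that every log-concave random variable,
centered or not, satisfies
\begin{equation}
\label{borell}
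 \|\xi\|_{\psi_1}\le C_0\|\xi\|_2.
\end{equation}
If $\xi$ is any random variable with $\E\xi=0$ and $\|\xi\|_{\psi_1}\le s$,
where $0<s\le1$, then
\begin{equation}
\label{mgf}
 \E e^{\xi}\le1+s^2\sum_{\ell\ge2}\frac{\E|\xi/s|^\ell}{\ell!}
 \le1+s^2\le e^{s^2}.
\end{equation}

Like \cite{ALLPT}, we start from the inequality of Paouris \cite{Pa}. A short
proof of the form below is given in \cite[Theorem~2]{short}.

\begin{theorem}
\label{paouris}
There is an absolute constant $C_1\ge1$ such that every log-concave random
vector $Y$ satisfies, for all $p\ge1$,
\[
 (\E|Y|^p)^{1/p}\le C_1\big((\E|Y|^2)^{1/2}+\sigma_Y(p)\big).
\]
\end{theorem}

\section{Bounds for a single log-concave vector}
\label{vectors}

The following proposition says that every set of not too small probability
carries a random vector which is close to a centered vector with
sub-exponential coordinates. It is proved in Section~\ref{proofs}.

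\begin{prop}
\label{key}
There is an absolute constant $\kappa\ge1$ with the following property. Let
$s>0$, $p\ge2$, and let $Y$ be a log-concave random vector in $\R^N$ with
$\E Y(i)^2\le s^2$ for all $i$. If $D$ is a Borel set with
$\PP(Y\in D)\ge e^{-p}$, then there are random vectors $Z$ and $V$, defined on
a common probability space, such that $Z\in D$ almost surely and
\[
 \E V=0,\qquad \max_{i\le N}\|V(i)\|_{\psi_1}\le\kappa s,\qquad
 \E|Z-V|\le\kappa\sigma_Y(p).
\]
\end{prop}

Fix $1\le m\le N$. For $u,z\in\R^N$ define
\[
 G(u)=\kappa\sqrt m\,\log\Big(\frac{2e}{m}\sum_{i=1}^N
 \cosh\frac{u(i)}{\kappa}\Big),\qquad
 F(z)=\inf_{u\in\R^N}\big(G(u)+|z-u|\big).
\]
Since $G\ge0$, the function $F$ is finite and $1$-Lipschitz.

\begin{lemma}
\label{majorant}
One has $F(0)\le\kappa\sqrt m\log(2eN/m)$, and $\|z\|_{(m)}\le F(z)$ for all
$z\in\R^N$.
\end{lemma}

\begin{proof}
The first inequality is $F(0)\le G(0)$. The function $\log^2$ is increasing
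and concave on $[e,\infty)$. Hence for $|I|=m$,
\[
 \frac{|P_Iu|^2}{\kappa^2m}
 \le\frac1m\sum_{i\in I}\log^2\big(e^{1+|u(i)|/\kappa}\big)
 \le\log^2\Big(\frac em\sum_{i\in I}e^{|u(i)|/\kappa}\Big)
 \le\frac{G(u)^2}{\kappa^2m}.
\]
Thus $\|z\|_{(m)}\le\|u\|_{(m)}+|z-u|\le G(u)+|z-u|$ for every $u$.
\end{proof}

All the results stated in the introduction come from the next estimate.

\begin{theorem}
\label{increment}
Let $0<s\le1$ and let $Y$ be a log-concave random vector in $\R^N$ with
$\E Y(i)^2\le s^2$ for all $i$. Then for every $z\in\R^N$ and $p\ge2$,
\[
 \PP\Big(F(z+Y)>F(z)+\kappa s^2\sqrt m+\kappa\sigma_Y(p)\Big)\le e^{-p}.
\]
\end{theorem}

\begin{proof}
If not, Proposition~\ref{key} applies to the open set
\[
 D=\big\{y\colon F(z+y)>F(z)+\kappa s^2\sqrt m+\kappa\sigma_Y(p)\big\}
\]
and provides vectors $Z$ and $V$. Fix $u\in\R^N$. By (\ref{mgf}) applied to
$\pm V(i)/\kappa$,
\[
 \E\cosh\frac{u(i)+V(i)}{\kappa}\le e^{s^2}\cosh\frac{u(i)}{\kappa},
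\]
so Jensen's inequality gives $\E G(u+V)\le G(u)+\kappa s^2\sqrt m$. By the
definition of $F$,
\begin{align*}
 \E F(z+Z)&\le\E G(u+V)+|z-u|+\E|Z-V|\\
 &\le G(u)+|z-u|+\kappa s^2\sqrt m+\kappa\sigma_Y(p).
\end{align*}
Taking the infimum over $u$ contradicts the fact that $Z\in D$ almost surely.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:vector}]
Apply Theorem~\ref{increment} with $Y=X$, $s=1$ and $z=0$, and use
Lemma~\ref{majorant}.
\end{proof}

\section{Tail estimates for weighted sums}
\label{sums}

We now take for $Y$ a linear combination of the rows of $A$. The required
bound on $\sigma_Y(p)$ is the classical Bernstein-type estimate (compare
\cite[Proposition~4.1]{ALLPT}), and we include its proof.

\begin{lemma}
\label{weak}
For $y\in\R^n$ and $p\ge1$ one has
$\sigma_{\Gamma y}(p)\le2C_0(\sqrt p\,|y|+p\|y\|_\infty)$.
\end{lemma}

\begin{proof}
Assume that $y\ne0$ and set $a=C_0(|y|/\sqrt p+\|y\|_\infty)$. For a unit
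vector $v$ let $\xi=\la\Gamma y,v\ra/a$. By (\ref{borell}), $\xi$ is a sum of
independent centered variables with $\psi_1$-norms at most $C_0|y_i|/a\le1$.
Hence (\ref{mgf}) gives $\E e^{\pm\xi}\le\exp(C_0^2|y|^2/a^2)\le e^p$. Since
$|\xi|^p\le(p/e)^pe^{|\xi|}$, we get $\E|\xi|^p\le2p^p$, and so
$\|\la\Gamma y,v\ra\|_p\le2pa$.
\end{proof}

\begin{cor}
\label{step}
Let $x,y\in\R^n$ have disjoint supports, let $|y|\le1$ and $p\ge2$. With
probability at least $1-e^{-p}$,
\[
 F(\Gamma x+\Gamma y)\le F(\Gamma x)+\kappa\sqrt m\,|y|^2
 +2\kappa C_0\big(\sqrt p\,|y|+p\|y\|_\infty\big).
\]
\end{cor}

\begin{proof}
We may assume that $y\ne0$. The vector $Y=\Gamma y$ is log-concave,
independent of $\Gamma x$, and $\E Y(i)^2=|y|^2$ for all $i$. Condition on
$\Gamma x$ and apply Theorem~\ref{increment} and Lemma~\ref{weak}.
\end{proof}

\noindent
{\bf Remark.} Let $|y|\le1$, $\|y\|_\infty\le b\le1$ and
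$\tau\ge\sqrt m\log(eN/m)$. Taking $x=0$ and $p=2\min\{\tau^2,\tau/b\}$ we get
\[
 \PP\big(\|\Gamma y\|_{(m)}\ge C\tau\big)\le\exp\big(-\min\{\tau^2,\tau/b\}\big),
\]
which contains both cases of \cite[Theorem~4.3]{ALLPT}.

\section{Norms of sub-matrices}
\label{submatrices}

Put $\NN_{-1}=\{0\}$, and for $j\ge0$ let
\[
 \NN_j=\big\{x\in\R^n\colon |x|\le1,\
 |x_i|\in\{0,1,2^{-1},\ldots,2^{-j}\}\mbox{ for all }i\big\}.
\]

\begin{lemma}
\label{nets}
i) If $4^j\ge2k$, then $U_k(\R^n)\subset3\,{\rm conv}\,\NN_j$.\\
ii) If $1\le4^j\le8n$, then $\log|\NN_j|\le q_j:=4^j\log(10en/4^j)$.
\end{lemma}

\begin{proof}
i) Let $x\in\frac13U_k(\R^n)$. If $x_i=0$, put $h_i=0$. Otherwise let $h_i$ be
the smallest of the numbers $1,2^{-1},\ldots,2^{-j}$ which is at least
$|x_i|$. Then $\sum_ih_i^2\le4|x|^2+k4^{-j}\le\frac49+\frac12<1$. So $x$ lies
in the box $\prod_i[-h_i,h_i]$, whose vertices belong to $\NN_j$.

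ii) Put $d=4^j$. For $x\in\NN_j$ the vector $2^jx$ has integer coordinates, so
$\sum_i|2^jx_i|\le\sum_i|2^jx_i|^2\le d$. It is therefore a sum of $d$ vectors,
each of which is zero or a signed coordinate vector. The number of such sums
is at most $\binom{2n+d}{d}\le(10en/d)^d$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Consider $j\ge0$ with $4^j\le8n$ and put $p_j=2q_j+t$. Since $q_j\ge4^j$, we
have $p_j\ge2$ and $\sqrt{p_j}\le2^{-j}p_j$. Write each $w\in\NN_j$ as
$w=x+y$, where $y$ consists of the coordinates of $w$ of modulus $2^{-j}$.
Then $x\in\NN_{j-1}$, the supports of $x$ and $y$ are disjoint, and
$|y|^2=|w|^2-|x|^2$. By Corollary~\ref{step}, the inequality
\begin{equation}
\label{link}
 F(\Gamma w)-\kappa\sqrt m\,|w|^2\le
 F(\Gamma x)-\kappa\sqrt m\,|x|^2+4\kappa C_0\,2^{-j}p_j
\end{equation}
fails with probability at most $e^{-p_j}$. By Lemma~\ref{nets}~ii), it holds
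for all these $j$ and $w$ outside an event of probability at most
\[
 \sum_je^{q_j-p_j}\le e^{-t}\sum_{j\ge0}e^{-4^j}\le e^{-t}.
\]

Suppose that all the inequalities (\ref{link}) hold. Given $1\le k\le n$,
choose $r$ with $2k\le4^r<8k$. Iterating (\ref{link}) for $j=r,\ldots,0$ gives
\[
 \max_{w\in\NN_r}F(\Gamma w)\le
 F(0)+\kappa\sqrt m+8\kappa C_0\Big(t+\sum_{j=0}^r2^{-j}q_j\Big).
\]
Here $F(0)\le\kappa\sqrt m\log(2eN/m)$ and
\[
 \sum_{j=0}^r2^{-j}q_j
 =2^r\sum_{\ell=0}^r2^{-\ell}\Big(\log\frac{10en}{4^r}+\ell\log4\Big)
 \le2\sqrt{8k}\,\log\frac{20en}{k}.
\]
Finally, (\ref{dual}), Lemma~\ref{nets}~i) and Lemma~\ref{majorant} give
\[
 A_{k,m}\le3\max_{w\in\NN_r}\|\Gamma w\|_{(m)}\le3\max_{w\in\NN_r}F(\Gamma w),
\]
and (\ref{new}) follows.
\end{proof}

\section{Application to the Restricted Isometry Property}
\label{rip}

We follow the truncation scheme of \cite{B,cras} and
\cite[Section~6]{ALLPT}. It uses Bernstein's inequality
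\cite[Lemma~2.2.9]{vVW}: independent centered variables $\eta_1,\ldots,\eta_n$
with $|\eta_i|\le a$ and $\E\eta_i^2\le b$ satisfy
\[
 \PP\Big(\Big|\frac1n\sum_{i=1}^n\eta_i\Big|>\tau\Big)
 \le2\exp\Big(-\frac{\tau^2n}{2(b+a\tau/3)}\Big),\qquad\tau>0.
\]

\begin{proof}[Proof of Theorem \ref{thm:rip}]
For each $I$ with $|I|=m$ choose a $1/4$-net of the unit sphere of $\R^I$ with
at most $9^m$ points, and let $T$ be the union of these nets. Then
$|T|\le(9eN/m)^m$. If $S$ is symmetric and $y,y'$ are unit vectors at distance
at most $1/4$, then $|\la Sy,y\ra-\la Sy',y'\ra|\le\|S\|/2$. Applying this to
$S=P_I(A^*A/n-Id)P_I$, we see that it suffices to prove
\begin{equation}
\label{onnet}
 \Big|\frac1n\sum_{i=1}^n\la X_i,y\ra^2-1\Big|\le\frac\theta2
 \quad\mbox{for all }y\in T.
\end{equation}
Let $B=C_2\log(e/\theta)$, where $C_2$ will be chosen below. For $y\in T$ put
$\xi_i=\la X_i,y\ra$ and split
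$\xi_i^2=\min\{\xi_i^2,B^2\}+(\xi_i^2-B^2)_+$.

\smallskip\noindent
{\bf The unbounded part.} Apply Theorem~\ref{thm:main} with
$t=\sqrt{c\theta n}$. By the first assumption on $m$, with probability at
least $1-e^{-t}$ we have $A_{k,m}^2\le C_3^2(c\theta n+k\log^2(en/k))$ for all
$k$, where $C_3$ does not depend on $c$ or $C_2$. On this event, substituting
$v=\log(en/k)$, we get for all $y\in T$,
\[
 \frac1n\sum_{i=1}^n(\xi_i^2-B^2)_+
 \le\frac1n\max_{k\le n}\big(A_{k,m}^2-kB^2\big)_+
 \le C_3^2\Big(c\theta+\sup_{v\ge B/C_3}v^2e^{1-v}\Big).
\]
Also $\E(\xi_i^2-B^2)_+\le Ce^{-B/C}$ by (\ref{borell}). Fix $C_2$ so large
that both bounds are at most $\theta/6$ whenever $c\le1/(12C_3^2)$.

\smallskip\noindent
{\bf The bounded part.} The variables $\min\{\xi_i^2,B^2\}$ take values in
$[0,B^2]$, where $B^2\le C/\theta$, and have variances at most
$\E\xi_i^4\le C$. By Bernstein's inequality, their average is within
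$\theta/6$ of its mean for all $y\in T$, outside an event of probability
$2|T|\exp(-c_1\theta^2n)$. The second assumption on $m$ gives
$\log(2|T|)\le4c\theta^2n$, so this probability is at most
$\exp(-c\theta^2n)$ if $c\le c_1/5$.

\smallskip
Adding the three errors proves (\ref{onnet}) with the required probability.
\end{proof}

\section{Proof of Proposition \ref{key}}
\label{proofs}

Let $\mu$ be the law of $Y$ and write $\sigma=\sigma_Y(p)$.

\smallskip\noindent
{\bf Choice of a convex set.} Let
\[
 M=\sup_K\frac{\mu(D\cap K)}{\sqrt{\mu(K)}},
\]
where $K$ runs over closed convex sets of positive measure. Clearly $M\le1$,
and $K=\R^N$ shows that $M\ge e^{-p}$. Fix $K$ for which the ratio is at least
$M/2$. Let $W$ and $Z$ have the law $\mu$ conditioned on $K$ and on $D\cap K$,
respectively. Then $W$ is log-concave and $Z\in D$ almost surely.

For every closed half-space $H$ the set $K\cap H$ is closed and convex, so
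\begin{equation}
\label{transfer}
 \PP(Z\in H)=\frac{\mu(D\cap K\cap H)}{\mu(D\cap K)}
 \le\frac{M\sqrt{\mu(K\cap H)}}{(M/2)\sqrt{\mu(K)}}
 =2\sqrt{\PP(W\in H)}.
\end{equation}
Moreover $\mu(D\cap K)\ge(M/2)\sqrt{\mu(D\cap K)}$, whence
$\mu(K)\ge\mu(D\cap K)\ge M^2/4\ge e^{-3p}$. The laws of $W$ and $Z$ are thus
bounded by $e^{3p}\mu$. As $p\ge2$, every Borel function $g$ satisfies
\begin{equation}
\label{density}
 \max\{\|g(W)\|_2,\|g(Z)\|_2\}\le e^3\|g(Y)\|_p.
\end{equation}

Put $L=2e^3C_1$ and define
\[
 J=\{i\le N\colon\|W(i)\|_2>Ls\},\qquad V=P_{J^c}(Z-\E Z).
\]
The vector $V$ is centered and $|Z-V|\le|P_JZ|+|\E Z|$.

\smallskip\noindent
{\bf Estimate for $Z-V$.} By (\ref{density}) and Theorem~\ref{paouris} applied
to $P_JY$,
\[
 Ls\sqrt{|J|}\le(\E|P_JW|^2)^{1/2}\le e^3(\E|P_JY|^p)^{1/p}
 \le\frac L2\big(s\sqrt{|J|}+\sigma\big).
\]
Hence $s\sqrt{|J|}\le\sigma$, and the right hand side is at most $L\sigma$.
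Now (\ref{density}) gives $\E|P_JZ|\le L\sigma$. Applied to linear
functionals, it also gives $|\E Z|\le e^3\sigma$. Therefore
$\E|Z-V|\le2L\sigma$.

\smallskip\noindent
{\bf Estimate for the coordinates of $V$.} For $i\in J$ we have $V(i)=0$. Let
$i\notin J$ and $a=C_0Ls$. By (\ref{borell}),
$\PP(|W(i)|\ge\tau)\le2e^{-\tau/a}$ for $\tau>0$. Applying (\ref{transfer}) to
the two half-spaces $\{z\colon\pm z(i)\ge\tau\}$ we obtain
\[
 \PP(|Z(i)|\ge\tau)\le6e^{-\tau/(2a)}.
\]
Integration yields $\E\exp(|Z(i)|/(14a))\le2$. Centering at most doubles the
$\psi_1$-norm, so $\|V(i)\|_{\psi_1}\le28a$. This proves the proposition with
$\kappa=28C_0L$.
\qed

\end{document}
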